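\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clly}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{Robust transitivity and the number of homoclinic classes for sectional-hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em sectional-hyperbolic set} is a partially hyperbolic set whose singularities are hyperbolic and whose central bundle expands area. We consider these sets in any dimension and with any number of singularities. For every $1\leq r\leq\infty$ and an open and dense set of $C^r$ flows, those which are Lyapunov stable chain recurrence classes are shown to be robustly transitive attractors. This was known for $r=1$. It applies to connected attracting sets with dense closed orbits. For an arbitrary $C^1$ flow, a set of the latter kind with $k$ singularities is the union of at most $k+1$ homoclinic classes, and this bound is attained in dimension three for every $k$. When the central bundle is two-dimensional the set contains only finitely many homoclinic classes.
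\end{abstract}

\section{Introduction}

Sectional-hyperbolic sets \cite{MM} are the higher-dimensional version of the singular-hyperbolic sets of \cite{MPP}, the model being the Lorenz attractor. A non-trivial hyperbolic set which is connected, attracting and has dense closed orbits is a homoclinic class. This fails in the presence of singularities \cite{BMP}. Morales and Pacifico found the following substitute.

\begin{thm}[\cite{MP}]
\label{old}
Let $\Lambda$ be a connected, attracting, singular-hyperbolic set of a three-dimensional $C^r$ flow, with dense closed orbits and exactly one singularity. Then $\Lambda$ is transitive or is the union of two homoclinic classes. For $C^r$ generic flows it is transitive.
\end{thm}

They asked what happens with several singularities. They also asked about the finiteness of the number of homoclinic classes, which they proved for non-transitive $\Lambda$. We remove the restrictions on the dimension and on the singularities from both parts of Theorem \ref{old}. In the generic part we also replace the density of closed orbits by chain recurrence, and we obtain a robust conclusion on an open and dense set of flows.

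We first fix the terminology. Let $M$ be a closed manifold and $\cX^r$, $1\leq r\leq\infty$, the space of $C^r$ vector fields on $M$. We identify $X\in\cX^r$ with its flow $X_t$. A {\em closed orbit} is a singularity or a periodic orbit. A compact invariant set $\Lambda$ is {\em transitive} if it is the $\omega$-limit set of one of its points, and {\em Lyapunov stable} if it has arbitrarily small positively invariant neighborhoods. It is {\em attracting} if $\Lambda=\bigcap_{t\geq0}X_t(V)$ for a compact neighborhood $V$. In that case $V$ can be taken to be an arbitrarily small {\em trapping region}, that is, with smooth boundary on which $X$ points inward. The {\em homoclinic class} of a hyperbolic periodic orbit $O$ is the closure of the set of transverse intersections of $W^s(O)$ and $W^u(O)$. It is transitive, and it has dense periodic orbits.

We call $\Lambda$ a {\em robust attractor} if it is attracting, with a trapping region $V$ such that $\bigcap_{t\geq0}Y_t(V)$ is a homoclinic class for every $Y$ in a $C^1$ neighborhood of $X$. Such a set is robustly transitive.

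The set $\Lambda$ is {\em sectional-hyperbolic} if its singularities (if any) are hyperbolic and there is a dominated splitting $T_\Lambda M=E^s\oplus E^c$ such that $E^s$ is uniformly contracted, $d=\dim E^c\geq2$, and, for some $K,\lambda>0$,
$$
|\det (DX_t|_P)|\geq Ke^{\lambda t}\qquad\mbox{for all $t\geq0$ and all planes $P\subset E^c_x$, $x\in\Lambda$.}
$$
The singular-hyperbolic sets in Theorem \ref{old} are of this type, with $d=2$.

\begin{maintheorem}
\label{A}
For every $1\leq r\leq\infty$ there is an open and dense subset of $\cX^r$ for whose elements every sectional-hyperbolic, Lyapunov stable chain recurrence class is a robust attractor.
\end{maintheorem}

A connected set with dense closed orbits is chain transitive. If it is also attracting, it is a Lyapunov stable chain recurrence class. This gives the following.

\begin{clly}
For an open and dense set of $C^r$ flows, every connected, attracting, sectional-hyperbolic set with dense closed orbits is a homoclinic class and is robustly transitive.
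\end{clly}

Our second theorem makes no generic assumption.

\begin{maintheorem}
\label{B}
Let $\Lambda$ be a sectional-hyperbolic set of a $C^1$ flow such that
\begin{enumerate}
\item $\Lambda$ is connected;
\item $\Lambda$ is attracting (Lyapunov stability is enough);
\item the closed orbits are dense in $\Lambda$;
\item $\Lambda$ contains $k$ singularities.
\end{enumerate}
Then $\Lambda$ is the union of at most $k+1$ homoclinic classes. For every $k\geq 1$ there is a $C^\infty$ flow on a closed three-manifold with such a set $\Lambda$ which is not the union of $k$ transitive sets.
\end{maintheorem}

The method also answers the finiteness question for sets with dense closed orbits, transitive or not.

\begin{clly}
\label{tame}
An attracting sectional-hyperbolic set with dense closed orbits and $d=2$ contains only finitely many homoclinic classes.
\end{clly}

Some comments on earlier work are in order. The case $r=1$ of Theorem \ref{A} is due to Crovisier and Yang \cite{CY}, after the $C^1$ generic result in \cite{PYY}. Their proof uses the $C^1$ connecting lemmas, which are not available for $r>1$. For geometric Lorenz attractors a $C^r$ connecting lemma was obtained by Shi, Tian and Wang \cite{STW}. Classes which are not Lyapunov stable are studied, for $r=1$, in \cite{RV}. We do not treat them here, nor do we decide whether Corollary \ref{tame} holds for $d\geq 3$.

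As for Theorem \ref{B}, examples with $n+1$ classes and $2n+1$ singularities were built in \cite{BLS}. Araujo \cite{A2} bounded by $2k$ the number of singular ergodic physical measures of a connected attracting set in dimension three. His bound is sharp in that setting, where closed orbits need not be dense. He also proved \cite{A1} that finitely many periodic orbits have stable manifolds whose union is dense in the basin of a sectional-hyperbolic attracting set. We use this fact, and the growth of central discs on which it rests \cite{A1,CY}. We prove both in Section 2, because we need them for Lyapunov stable sets and need to follow discs along which the vector field varies. That transitive attracting sets are homoclinic classes (Theorem \ref{structure}(3)) was known in dimension three \cite{AP} and for $C^2$ flows (see \cite{A1}).

The proofs go as follows. As in \cite{MP}, the strong stable manifold of a singularity divides its stable manifold into two {\em sides}. Each side is a single stable leaf, a fact exploited in \cite{CY}. Let $B(O)$ be the union of the stable leaves meeting the unstable manifold of a periodic orbit $O$. In Proposition \ref{boundary} we show that $\Cl(W^u(O))$ can contain a regular point outside $B(O)$ only if the same happens on the unstable manifold of a singularity having a side in $B(O)$. In Section 4 we exclude this for $C^r$ generic flows. We move the offending orbit with $d-1$ parameters and show that the resulting disc grows until it hits a stable leaf outside $B(O)$. Comparing parameter and phase derivatives in this way is a familiar idea in one-dimensional dynamics \cite{BC}. In Section 5 we apply Proposition \ref{boundary} to unions of classes. It shows that the classes must be held together by singularities, and a count gives Theorem \ref{B}.

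\section{Preliminary results}

From now on $\Lambda$ is a Lyapunov stable sectional-hyperbolic set of $X\in\cX^1$. It contains the unstable manifolds of its closed orbits. The $E^s$ component of $X$ is bounded and is expanded in the past, so $X\in E^c$ on $\Lambda$. Compact invariant subsets without singularities are hyperbolic, with stable bundle $E^s$ \cite{MM,MPP}.

We recall some standard consequences of the definitions \cite{HPS,AM}. Extend the splitting continuously and put $\cC_\alpha=\{v^s+v^c:|v^s|\leq\alpha|v^c|\}$. For small $\alpha$ there are $\beta\in(0,\alpha)$, constants $C\geq 1$ and $\lambda,t_0>0$, a neighborhood $U_0$ of $\Lambda$ and a $C^1$ neighborhood $\cU$ of $X$ such that, along orbit segments of $Y\in\cU$ in $U_0$,
\begin{gather}
DY_t\,\cC_\beta\subset\cC_\alpha\quad(t\geq0),\qquad DY_t\,\cC_\alpha\subset\cC_{\beta/2}\quad(t\geq t_0),\label{cone}\\
|DY_tv\wedge DY_tv'|\geq C^{-1}e^{\lambda t}|v\wedge v'|\quad\mbox{if }t\geq0,\ \operatorname{span}(v,v')\subset\cC_\alpha.\label{area}
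\end{gather}
We shall use two small, open, positively invariant neighborhoods $U\subset U_1$ of $\Lambda$, with $\Cl(U)\subset U_1$ and $\Cl(U_1)\subset\Int U_0$, containing no singularities outside $\Lambda$. {\em If $\Lambda$ is attracting, they are interiors of trapping regions and $Y$ ranges over $\cU$, which we reduce when necessary. Otherwise $Y$ is always $X$.}

On $U_1$ there is an invariant strong stable foliation. Its leaves are uniformly exponentially contracted and are not tangent to any nonzero vector of $\cC_\alpha$. The leafwise balls $W^{ss}_\varepsilon(x)$, of a fixed small radius $\varepsilon$, vary continuously with $(x,Y)$ in the $C^1$ topology. Two points whose orbits enter $U_1$ are in the same {\em stable leaf} if they have forward iterates, possibly at different times, in a common strong stable leaf. The stable manifold of a periodic orbit is a stable leaf.

Let $\sigma\in\Lambda$ be a singularity. By area expansion, $E^c_\sigma$ has at most one contracting direction. If it has none then $W^s(\sigma)=W^{ss}(\sigma)$. Otherwise $W^s(\sigma)\setminus W^{ss}(\sigma)$ has two components, the {\em sides} of $\sigma$. On a side the field is not tangent to the strong stable leaves, since otherwise the orbit would approach $\sigma$ at the rate of $E^s$. These leaves have codimension one in the side. So the stable leaves are open in it, and {\em each side is a stable leaf}. The field is tangent to $W^{ss}(\sigma)$. Hence a regular point of $W^s(\sigma)\cap U_1$ at which the field is in $\cC_\alpha$ lies in a side.

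Around the singularities choose disjoint {\em blocks} $N_\sigma=\{|x^s|\leq1,\ |x^u|\leq1\}\subset U_1$, in smooth coordinates adapted to the hyperbolic splitting. The field points inward on $\{|x^s|=1\}$ and outward on the {\em exit face} $F_\sigma=N_\sigma\cap\{|x^u|=1\}$. The points which stay in $N_\sigma$ in the future, or in the past, form $W^s_{loc}(\sigma)$, or $W^u_{loc}(\sigma)$. Let $N'_\sigma$ be the block of half the size.

A {\em chart} is a smooth cross-section $\Sigma\subset U_1$ with coordinates $(u,w)\in\R^{d-1}\times\R^{\dim E^s}$, $|u|,|w|\leq5$, having the two properties below. Its {\em core} is $\{|u|,|w|<1\}$, and we measure distances in it by the maximum of the two norms.
\begin{description}
\item[(C1)] The span of $Y$ and the $u$-directions lies in $\cC_\alpha$. If $v\in T\Sigma$ and $\operatorname{span}(Y,v)\subset\cC_\alpha$, then $|v_w|\leq|v_u|$.
\item[(C2)] The stable leaves induce a foliation of $\Sigma$ whose tangent vectors satisfy $|v_u|\leq|v_w|/10$. If $y$ has $|u|,|w|\leq 3$, its leaf in $\Sigma$ is a graph $u=\ell_y(w)$, $|w|\leq 5$, contained in $Y_{[-1,1]}(W^{ss}_{\varepsilon/2}(y))$. We call it the {\em plaque} of $y$.
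\end{description}
Every smooth cross-section through a regular point $z\in\Lambda$ contains a chart centered at $z$. Indeed, take the axes along the traces of $E^c_z$ and $E^s_z\oplus\R X(z)$, rescale $w$ to get (C1), and pass to a small neighborhood of $z$. By compactness we can fix finitely many charts, and then $U$, so that:
\begin{description}
\item[(C3)] $\Cl(U)\cap F_\sigma$ is covered by cores of charts lying in $\{|x^u|=1\}$. The set $\Cl(U)\setminus\bigcup\Int N'_\sigma$ is covered by finitely many open sets, each of which the flow carries into a core in a time given by a $C^1$ function with values in $(0,2)$.
\end{description}
There is $A\geq1$ such that all vectors $v$ tangent to a chart with $|v_w|\leq|v_u|$ satisfy
\begin{equation}
\label{compare}
A^{-1}|v_u|\leq|Y\wedge v|\leq A|v_u|.
\end{equation}

A {\em disc} of radius $\rho$ and center $h(u_0)$ is a $C^1$ graph
$$
D=\{h(u)=(u,\psi(u)):|u-u_0|\leq\rho\}\subset U
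$$
in the part $\{|u|,|w|\leq2\}$ of a chart, such that $\R Y\oplus\operatorname{Im}Dh\subset\cC_\alpha$. By (C1), $\|D\psi\|\leq1$, and small horizontal graphs are discs.

\begin{lemma}
\label{cross}
A disc of radius $\rho$ meets the plaque of each point $y$ within $\rho/2$ of its center. The intersection is one point, depending continuously on $y$.
\end{lemma}

\begin{proof}
We have $|\ell_y(\psi(u))-u_0|\leq\rho/2+(\rho+\rho/2)/10<\rho$. So $\ell_y\circ\psi$ is a contraction of the ball $\{|u-u_0|\leq\rho\}$.
\end{proof}

Fix $T\geq t_0$ with $e^{\lambda T}\geq20A^2C^2$. A point $z$ of a chart is a {\em cut point} if $Y_T(z)\in W^s_{loc}(\sigma)$ for some $\sigma$. Cut points lie in sides. Any other point $z\in U$ of a chart has a {\em successor} $z^+$, which lies in a core and is defined as follows. If $Y_T(z)\in\Int N'_\sigma$, it is the first point of $F_\sigma$ on the forward orbit of $Y_T(z)$. Otherwise it is the image of $Y_T(z)$ given by (C3), using a member of the cover which contains a ball of uniform radius about $Y_T(z)$.

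In Section 4 each point of a disc will follow its own flow. A {\em drifting disc} is defined as a disc, except that a field $Y^u\in\cU$ is attached to each point $h(u)$ and is used in all the definitions above. We require that $(u,x)\mapsto Y^u(x)$ be $C^1$, that $Y^u$ be independent of $u$ on the blocks, and that $\|\partial_uY^u\|_{C^0}\leq\kappa$. The constant $\kappa$ is given by the next lemma.

\begin{lemma}
\label{step}
There are $\delta\in(0,1)$ and $\kappa>0$ with the following properties.
\begin{enumerate}
\item A disc of radius at most $\delta$ has at most one cut point.
\item Let $D$ be a disc (or a drifting disc) of radius $\rho\leq\delta$ and center $z$, without cut points. Then there are a disc (or a drifting disc) $D^+$ of radius $\min(8\rho,\delta)$ and center $z^+$, and a $C^1$ map $\pi:D^+\to D$ with $\pi(z^+)=z$, which is $\frac1{10}$-Lipschitz in the $u$-coordinates. Each $y\in D^+$ carries the same field as $\pi(y)$ and lies on the forward orbit of $\pi(y)$, at a time at least $T$.
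\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there are fields $Y^{(n)}\to X$, and discs with radii tending to zero, each with two cut points. We may assume that these points converge to a point $y$, that they correspond to the same $\sigma$, and that their secant directions converge. The local stable manifolds converge in the $C^1$ topology. So the limit direction is tangent to the chart and to $W^s(\sigma)$ at $y$, and it satisfies $|v_u|\leq|v_w|/10$. But secants of discs satisfy $|v_w|\leq|v_u|$.

(2) For small $\delta$ the image of $D$ at time $T$ lies either in $\Int N_\sigma\setminus W^s_{loc}(\sigma)$ or in one member of the cover in (C3), according to the case defining $z^+$. Thus the flow carries all of $D$, in a $C^1$ time $\tau(u)\geq T$, into $F_\sigma$ or into a chart. Call $e(u)$ the arrival point, so that $e(u_0)=z^+$. We claim that
\begin{equation}
\label{exp}
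\R Y\oplus\operatorname{Im}De\subset\cC_\alpha,\qquad|Y\wedge De\,v|\geq\tfrac12C^{-2}e^{\lambda T}|Y\wedge Dh\,v|.
\end{equation}
Without drift, $De\,v=DY_\tau Dh\,v$ modulo $Y$, and the claim follows from (\ref{cone}) and (\ref{area}). With drift, stop first at time $\tau_1=T$ in the first case and $\tau_1=\tau\leq T+2$ in the second. Modulo $Y^u$, the derivative at that time differs from $DY^u_{\tau_1}Dh$ by a term of norm at most $\kappa$ times a constant depending on $T$. The inverse of $DY^u_{\tau_1}$ is also bounded in terms of $T$. So for small $\kappa$ this term moves the subspace from $\cC_{\beta/2}$ at most into $\cC_\beta$, and it at most halves the area. The rest of the trip is inside a block, where the field does not depend on $u$. It takes $\cC_\beta$ into $\cC_\alpha$ and multiplies areas by at least $C^{-1}$. This proves (\ref{exp}).

Write $e=(f,g)$ wherever $e$ takes values in the chart of $z^+$. By (\ref{exp}), (\ref{compare}) and (C1), $|Df\,v|\geq10|v|$ and $|Dg\,v|\leq|Df\,v|$. Lift by $f$ a segment of length at most $\min(8\rho,\delta)$ issuing from $f(u_0)$. The lift has length at most $8\rho/10$, and along it $e$ stays within $\delta$ of $z^+$. It therefore remains in a compact part of the interior of the domain of $f$, and can be completed. These lifts define a $C^1$ inverse branch $\pi$ of $f$ on the ball of radius $\min(8\rho,\delta)$. Take for $D^+$ the graph of $g\circ\pi$. Its drift is at most $\kappa/10$.
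\end{proof}

\begin{lemma}
\label{growth}
For every disc $D$ there are a disc $D'$ of radius $\delta$, centered in a core, and a continuous map $\pi:D'\to D$ such that each $y\in D'$ lies on the forward orbit of $\pi(y)$, at a time at least $T$.
\end{lemma}

\begin{proof}
A disc of radius $\rho\leq\delta$ contains a disc of radius $\rho/3$ without cut points. From the latter we get one of radius $\min(8\rho/3,\delta)$. Repeat.
\end{proof}

\begin{prop}
\label{dense}
There are finitely many periodic orbits of $X$ whose stable manifolds have dense union in $U$. If $\Lambda$ is attracting, any finite family with this property keeps it under $C^1$ small perturbations.
\end{prop}

\begin{proof}
The stable manifolds of the singularities are meager, and all other forward orbits in $U$ meet a core. So every non-empty open subset of $U$ has a forward image containing a disc.

We first show that each disc $D$ meets the stable manifold of a periodic orbit. Apply Lemma \ref{growth} to $D$ to get $D_1$. Inductively, apply it to the concentric disc $D_n^0\subset D_n$ of radius $\delta/10$ to get $D_{n+1}$. Choose $n<n'$, with $n'-n$ large, such that the centers of $D_n$ and $D_{n'}$ are in the same core and within $\delta/10$ of each other. Sliding along plaques maps $D^0_n$ continuously into $D_{n'}$, and the maps $\pi$ take $D_{n'}$ back into $D_n^0$. By Brouwer's theorem the composition has a fixed point $y$. Thus $y$ returns to its own plaque, and $X_\tau(y)\in W^{ss}_{\varepsilon/2}(y)$ for a large $\tau$. Then $X_\tau$ contracts $W^{ss}_\varepsilon(y)$ into itself. Its fixed point is not a singularity, since $X(y)\in\cC_\alpha$. So $y$ is in the stable manifold of a periodic orbit, as is the point of $D$ from which it comes.

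Now choose a finite set $Q$ of points of the charts, lying on stable manifolds of periodic orbits, such that every point of $U$ in a core is within $\delta/4$ of $Q$. By Lemmas \ref{growth} and \ref{cross}, every disc meets the stable leaf of a point of $Q$. This gives the first assertion. For the second, choose $Q$ on the stable manifolds of the given family. Their continuations pass near the points of $Q$, and the two lemmas hold for $Y\in\cU$ with the same $\delta$.
\end{proof}

We reduce $U$ so that $\Cl(U)$ misses those of these periodic orbits which are not in $\Lambda$. {\em We may thus assume that they all lie in $\Lambda$.}

Put $\cB=\bigcup_{t\geq0}X_{-t}(U)$. The {\em saturation} of a subset of $\cB$ is the set of points of $\cB$ whose stable leaves meet it. Saturated sets are invariant. By the continuity of the strong stable discs, the saturation of an open set is open. Hence the interior and the closure in $\cB$ of a saturated set are saturated. By Lemma \ref{cross}, the saturation of the interior of a disc is open.

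Let $O\subset\Lambda$ be a periodic orbit. The manifold $W^u(O)$ is tangent to $E^c$, so its intersections with stable leaves are transverse. Each of its orbits passes through the center of a disc contained in $W^u(O)$. Therefore
$$
B(O)=\mbox{the saturation of }W^u(O)
$$
is open. It is the smallest open saturated set containing $O$.

\begin{lemma}
\label{sides}
If $\Cl(W^u(O))$ contains a singularity $\sigma$, then it meets a side of $\sigma$. If $W^u(O)$ meets a side of $\sigma$, then $W^u(\sigma)\subset\Cl(W^u(O))$.
\end{lemma}

\begin{proof}
The orbits of $W^u(O)$ approaching $\sigma$ enter $N_\sigma$ at points which accumulate on $\Lambda\cap W^s_{loc}(\sigma)\cap\partial N_\sigma$. This set is contained in the sides. The second assertion is the Inclination Lemma \cite{dMP}.
\end{proof}

\section{Non-transitive sectional-hyperbolic sets}

This section describes the transitive pieces of $\Lambda$ and their boundaries.

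\begin{thm}
\label{structure}
There are periodic orbits $O_1,\dots,O_m\subset\Lambda$ such that the sets $B_i=B(O_i)$ and $H_i=\Cl(W^u(O_i))$ have the following properties.
\begin{enumerate}
\item The $B_i$ are pairwise disjoint, and every non-empty open saturated set contains one of them. The union of the $W^s(O_i)$ is dense in $\cB$.
\item $H_i$ is the homoclinic class of every periodic orbit in $B_i$. Moreover $\omega(x)\subset H_i$ for $x\in B_i$, and $H_i\cap B_j=\emptyset$ for $j\neq i$.
\item If the closed orbits are dense in $\Lambda$, then $\Lambda=H_1\cup\dots\cup H_m$. If $\Lambda$ is transitive, then $\Lambda=H_1$.
\end{enumerate}
\end{thm}

\begin{proof}
A non-empty open saturated set contains one of the orbits $O$ of Proposition \ref{dense}, and hence contains $B(O)$. Let $B_1,\dots,B_m$ be the distinct minimal elements among these finitely many sets $B(O)$. They are exactly the minimal non-empty open saturated sets. This gives (1).

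A point $x\in B_i$ is asymptotic to an orbit of $W^u(O_i)$, so $\omega(x)\subset H_i$. The interior of any disc in $W^u(O_i)$ has saturation $B_i$, so it meets $W^s(O_i)$. Thus $H_i$ is the homoclinic class of $O_i$. A periodic orbit $O\subset B_i$ lies in $H_i$ and has $B(O)=B_i$, so it is homoclinically related to $O_i$. Since $H_i\subset\Cl(B_i)$, we get (2).

Suppose that the closed orbits are dense. As $\Lambda$ has no isolated points, the periodic orbits are dense. If $O\subset\Lambda$ is periodic, then $B(O)$ contains some $B_i$, so there is $z\in W^u(O)\cap B_i$. The periodic points near $z$ are in $B_i$, and hence in $H_i$. So $z\in H_i$ and $O=\alpha(z)\subset H_i$. Finally, if $\Lambda=\omega(x)$ with $x\in\Lambda$, the orbit of $x$ enters $B_1$, and $\Lambda\subset H_1$.
\end{proof}

Both main theorems depend on the next result.

\begin{prop}
\label{boundary}
Let $G$ be an open saturated set containing a periodic orbit $O\subset\Lambda$. Suppose that $W^u(\sigma)\setminus\{\sigma\}\subset G$ for every singularity $\sigma$ having a side in $G$. Then $G$ contains every regular point of $\Cl(W^u(O))$.
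\end{prop}

\begin{proof}
Say that a point of $\Lambda$ in a core is {\em $\rho$-good} if it is the center of a disc of radius $\rho$ contained in $G$. We claim that, for all small $\rho$, the successor of a $\rho$-good point is $\rho$-good whenever it is defined.

If not, there are $\rho_n\to0$ and $\rho_n$-good points $z_n$ such that $z_n^+$ is not $\rho_n$-good. By Lemma \ref{step}(2), the disc at $z_n$ contains a cut point $y_n$. Passing to a subsequence, the $y_n$ lie on one side of one singularity $\sigma$, the $z_n$ converge to a cut point $z$ on that side, and $z_n^+\to z'$ in a fixed chart. This side is in $G$, because $y_n\in G$. If the flight times from $z_n$ to $z_n^+$ have a bounded subsequence, then $z'$ is on the orbit of $z$. Otherwise $z'\in W^u_{loc}(\sigma)\cap F_\sigma$. In both cases $z'\in G\cap\Lambda$. For large $n$ the horizontal disc of radius $\rho_n$ at $z_n^+$ is then contained in $G$. This contradiction proves the claim.

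Fix a point of $O$ in a core. For small $\rho$, all nearby points of $\Lambda$ in that core are $\rho$-good. Every backward orbit in $W^u(O)$ passes through such a point. Taking successors from there, we see that each $p\in W^u(O)$ can be written as
\begin{equation}
\label{last}
p=X_t(z),\quad t\geq 0,\quad\mbox{$z$ is $\rho$-good, and $X_{[T+2,t]}(z)$ lies in a block if $t>T+2$.}
\end{equation}
Here $z$ is the last of these successors which precedes $p$.

Let $p_n=X_{t_n}(z_n)$ be such points converging to a regular point $p$. We may assume that $z_n\to z$ in a fixed chart. By Lemma \ref{cross}, $z\in G$. If $(t_n)$ has a bounded subsequence, $p$ is on the orbit of $z$, and so $p\in G$. Otherwise, for some $\sigma$, the point $z$ is in a side of $\sigma$ and $p\in W^u_{loc}(\sigma)$. The hypothesis then gives $p\in G$.
\end{proof}

\section{Proof of Theorem \ref{A}}

The main step is the following substitute for the connecting lemma.

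\begin{thm}
\label{generic}
There is a residual set $\cG\subset\cX^r$ with the following property. If $\Lambda$ is an attracting sectional-hyperbolic set of $X\in\cG$ and $O\subset\Lambda$ is a periodic orbit, then every regular point of $\Cl(W^u(O))$ belongs to $B(O)$.
\end{thm}

We begin by defining $\cG$. A {\em target} is the stable manifold of a hyperbolic periodic orbit, or a side of a hyperbolic singularity whose weakest contracting eigenvalue is real and simple. Hyperbolic periodic orbits $O$ and targets $S$ have continuations $O_Y$, $S_Y$. Since $\cX^r$ and $M$ are second countable, countably many continuations $(O_Y,S_Y)_{Y\in\cV}$, with $\cV\subset\cX^r$ open, account for all such pairs of all fields. For each of them, the set of $Y\in\cV$ for which $W^u(O_Y)$ has a transverse intersection with $S_Y$ is open. Its boundary is nowhere dense. Let $\cG$ be the complement of the union of these boundaries. Thus, {\em for $X\in\cG$, a transverse intersection of $W^u(O)$ with $S$ which can be created by arbitrarily $C^r$ small perturbations already exists}.

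Our perturbations have the following form. Let $x\in W^u_{loc}(\sigma)\cap F_\sigma$ for a field $Y$. Take $t_1>0$ so small that $Y_{(0,t_1]}(x)$ misses the blocks. Let $\Delta$ be a small ball about $Y_{t_1/2}(x)$, disjoint from the blocks and not containing $Y_{t_1}(x)$. If $Z$ is a $C^\infty$ field supported in $\Delta$, then $x$ remains in the unstable manifold of $\sigma$ for $Y+aZ$, and
\begin{equation}
\label{var}
\frac{d}{da}\Big|_{a=0}(Y+aZ)_{t_1}(x)=\int_0^{t_1}DY_{t_1-t}\,Z(Y_t(x))\,dt.
\end{equation}
The right-hand side takes every value in the tangent space as $Z$ varies. Indeed, coordinate fields multiplied by a sufficiently concentrated bump function give a basis.

\begin{lemma}
\label{unfold}
Let $\Lambda$ be attracting and $Y\in\cU\cap\cX^r$. Let $O\subset U$ be a periodic orbit of $Y$, and $S$ a target of a closed orbit in $U$. Suppose that $W^u(O)$ meets a side of $\sigma$ and that $W^u(\sigma)$ meets $S$. Then there are fields $Y'$, arbitrarily $C^r$ close to $Y$, such that $W^u(O_{Y'})$ meets $S_{Y'}$ transversally.
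\end{lemma}

\begin{proof}
Take $x\in S\cap W^u_{loc}(\sigma)\cap F_\sigma$ and $y\in W^u(O)\cap W^s_{loc}(\sigma)\cap\Int N_\sigma$. By the Inclination Lemma, there are points converging to $y$ inside $W^u(O)$ whose orbits stay in $N_\sigma$ until they reach points $x_n\to x$. The compact set
$$
O\cup Y_{(-\infty,0]}(y)\cup\Cl(Y_{[t_1,\infty)}(x))
$$
does not contain $Y_{t_1/2}(x)$, because $\alpha(x)=\{\sigma\}$ and $\omega(x)$ is a closed orbit. Choose $\Delta$ disjoint from it. For large $n$ the backward orbit of $x_n$ also misses $\Delta$.

By (\ref{var}) there is a family $Y^b=Y+\sum b_iZ_i$, with the $Z_i$ supported in $\Delta$, such that $b\mapsto Y^b_{t_1}(x)$ is a local diffeomorphism at $0$. The implicit function theorem gives parameters $b(n)\to0$ with $Y^{b(n)}_{t_1}(x_n)=Y_{t_1}(x)$. The orbit of $x_n$ for $Y^{b(n)}$ lies in $W^u(O)$ and in the continuation of $S$. The intersection is transverse, as are all such intersections in $U$.
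\end{proof}

\noindent{\bf Proof of Theorem \ref{generic}.}
Put $B=B(O)$. By Proposition \ref{boundary} it suffices to reach a contradiction from the following assumption: a singularity $\sigma$ has a side in $B$, and some $x\in W^u_{loc}(\sigma)\cap F_\sigma$ is not in $B$.

Call a target of a closed orbit in $\Lambda$ {\em free} if it is disjoint from $B$, that is, from $W^u(O)$. The intersection of $W^u(O)$ with the side of $\sigma$ persists. Hence Lemma \ref{unfold} and the definition of $\cG$ give:
\begin{itemize}
\item[$(*)$] If $S$ is free, then $W^u(\sigma_Y)\cap S_Y=\emptyset$ for all $Y$ in a $C^r$ neighborhood of $X$.
\end{itemize}
In particular $x$ is not in the stable manifold of a singularity. So its orbit meets the cores at arbitrarily large times.

The set $\Lambda\setminus B$ is compact and invariant. There is $\rho\leq\delta$ such that, for $Y$ near $X$, every cut point of $Y$ within $\rho$ of a point of $\Lambda\setminus B$ in a core lies on the continuation of a free side. Otherwise we would find, in the limit, a point of $\Lambda\setminus B$ on a side contained in $B$.

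\medskip
\noindent{\em Step 1: a drifting disc.}
Choose $Z_1,\dots,Z_{d-1}$, supported in $\Delta$, for which the vectors $\xi_i$ given by (\ref{var}) form, together with $X$, a basis of $E^c$ at $X_{t_1}(x)$. Take a large time $L$ such that $z_0=X_L(x)$ is in a core. Since $x$ is not periodic, there is a smooth $\chi:M\to[0,1]$ equal to $1$ on $X_{[0,t_1]}(x)\cap\Delta$ and to $0$ on $X_{[t_1,L+1]}(x)$. Set
$$
X^a=X+\chi\sum a_iZ_i,\qquad a\in\R^{d-1}.
$$
For small $a$, the $X^a$-orbit of $x$ meets the chart near $z_0$, at a time close to $L$ and at a point depending on $a$ in a $C^1$ way. Modulo $X$, the partial derivatives of this point at $a=0$ are the vectors $DX_{L-t_1}\xi_i\in E^c$. By (\ref{area}) and (\ref{compare}), its $u$-coordinate expands $a$ by at least $ce^{\lambda L}$, with $c>0$ independent of $L$ and $\chi$. These points therefore form a graph over a small ball in the $u$-coordinate, on which $a=a(u)$ satisfies $\|Da\|\leq2c^{-1}e^{-\lambda L}$. The $C^0$ norms of the $\chi Z_i$ are bounded independently of $L$. So, fixing $L$ large, we obtain a drifting disc $D_0$ centered at $z_0$, with fields $X^{a(u)}$. We take its radius less than $\rho$, and so small that all these fields lie in the neighborhood used to choose $\rho$ and satisfy $(*)$ for each of the finitely many free sides.

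\medskip
\noindent{\em Step 2: the disc is never cut.}
Suppose that $D_n$ is a drifting disc of radius at most $\rho$, whose center $z_n$ is in a core, lies on the $X$-orbit of $x$ and carries the field $X$. Suppose also that each of its points lies on the orbit of $x$ for the attached field, which is one of the fields of $D_0$. A cut point of $D_n$ would belong to the continuation of a free side, contrary to $(*)$. So $D_n^+$ is defined. Let $D_{n+1}$ be $D_n^+$, with its radius reduced to $\rho$ if it is larger. It satisfies the same assumptions.

For large $n$ the radius of $D_n$ equals $\rho$. The parameter $a^{(n)}(u)$ on $D_n$ vanishes at the center, and its Lipschitz constant is divided by $10$ at each step. Hence $a^{(n)}\to0$ uniformly.

\medskip
\noindent{\em Step 3: a free target passes within $\rho/4$ of a limit point of $(z_n)$.}
All limit points are in $\Lambda\setminus B$. If the flight times from $z_n$ to $z_{n+1}$ are unbounded, some limit point is a cut point, and its side is free.

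If they are bounded, $\omega(x)$ has no singularities and is hyperbolic. Every orbit in $\omega(x)$ then contains a limit point of $(z_n)$, so some limit point $z$ is recurrent. By the Anosov closing lemma there are periodic points $p$ in the chart of $z$, arbitrarily close to $z$, whose orbits stay close to $\omega(x)$. They belong to $\Lambda$, and their local unstable manifolds have uniform size. Thus, for $p$ close to $z$, the unstable manifold of the orbit of $p$ meets the stable leaf of $z$. If $p$ were in $B$, this unstable manifold and then $z$ would be in $B$. So the stable manifold of the orbit of $p$ is free.

\medskip
\noindent{\em Step 4: conclusion.}
Let $S$ and $z$ be the target and the limit point found in Step 3. For small $a$, the continuation $S_{X^a}$ contains a plaque $u=\ell_a(w)$, continuous in $a$, passing within $\rho/3$ of $z$. Take $n$ large with $z_n$ close to $z$, and write $D_n$ as the graph of $\psi_n$. By the estimate in Lemma \ref{cross}, the continuous map
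$$
u\mapsto\ell_{a^{(n)}(u)}(\psi_n(u))
$$
sends the domain of $\psi_n$ into itself. At a fixed point $u$, the orbit of $x$ for the field $X^{a^{(n)}(u)}$ lies in the continuation of $S$. The fields $\chi Z_i$ are fixed and $a^{(n)}\to0$, so this field tends to $X$ in $\cX^r$. This contradicts $(*)$.
\qed

\medskip
The passage from here to robustness follows the scheme of \cite{CY}.

\begin{prop}
\label{robust}
Suppose that $\Lambda$ is attracting and that, for each $i$, every regular point of $H_i$ is in $B_i$. Then, for all $Y$ in a $C^1$ neighborhood of $X$, every Lyapunov stable chain recurrence class of $Y$ which meets $U$ is a robust attractor.
\end{prop}

\begin{proof}
Fix $i$ and write $H_{i,Y}=\Cl(W^u(O_{i,Y}))$. Let $R=H_i\setminus\bigcup_{\sigma\in H_i}\Int N_\sigma$, a compact subset of $B_i$. Each $z\in R$ has a forward iterate whose local strong stable disc meets $W^u(O_i)$ transversally at an interior point. This is an open condition on the point and the field. So there are a neighborhood $Q$ of $R$ and a neighborhood of $X$ on which
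$$
\operatorname{dist}(Y_t(z),H_{i,Y})\to0\quad\mbox{as $t\to\infty$, uniformly in $z\in Q$.}
$$
If $\sigma\in H_i$, then Lemma \ref{sides} and the hypothesis show that $W^u(O_i)$ meets a side of $\sigma$. This persists, and so $W^u(\sigma_Y)\subset H_{i,Y}$.

Take a compact neighborhood $V\subset Q\cup\bigcup_{\sigma\in H_i}N_\sigma$ of $H_i$. A backward $Y$-orbit contained in $V$ either visits $Q$ at arbitrarily negative times or ends up in one of these blocks. In both cases it lies in $H_{i,Y}$. Hence $\bigcap_{t\geq0}Y_t(V)\subset H_{i,Y}$. For $Y=X$ this shows that $H_i$ is attracting. Choose a trapping region $V_i\subset V\cap U$ for it which misses the $O_j$, $j\neq i$. For $Y$ near $X$ it is still trapping and contains $O_{i,Y}$, so $\bigcap_{t\geq0}Y_t(V_i)=H_{i,Y}$.

By Proposition \ref{dense}, $\bigcup_jW^s(O_{j,Y})$ is dense in $U$. The interior of a disc in $W^u(O_{i,Y})$ has open saturation, so it meets some $W^s(O_{j,Y})$. Since $V_i$ is trapping, $j=i$. Thus $H_{i,Y}$ is a homoclinic class for all $Y$ near $X$, and therefore a robust attractor. In particular it is a chain recurrence class.

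Finally, every positively invariant neighborhood of a Lyapunov stable class which meets $U$ intersects some $W^s(O_{i,Y})$. So the class contains some $O_{i,Y}$, and equals $H_{i,Y}$.
\end{proof}

\begin{lemma}
\label{quasi}
A sectional-hyperbolic, Lyapunov stable chain recurrence class $\Lambda$ is contained in an attracting sectional-hyperbolic set with the same singularities.
\end{lemma}

\begin{proof}
The set $\Lambda^+$ of points chain attainable from $\Lambda$ is the intersection of the attracting sets containing $\Lambda$ \cite{Co}. Since $\Lambda$ is connected, it is a decreasing intersection of connected ones, and so it is connected. By Theorem \ref{structure}(1), $\Lambda$ is chain attainable from every point of $U$. Hence $\Lambda^+\cap U=\Lambda$, and so $\Lambda^+=\Lambda$. There are thus attracting sets containing $\Lambda$ in arbitrarily small neighborhoods of it. Sectional-hyperbolicity extends to them.
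\end{proof}

\noindent{\bf Proof of Theorem \ref{A}.}
A class without singularities is a robust attractor for any field, by Lemma \ref{quasi} and Propositions \ref{boundary} and \ref{robust}.

The fields with hyperbolic singularities are open and dense in $\cX^r$. So it is enough to work in an open set $\cV$ on which the singularities are continuations $\sigma_1,\dots,\sigma_k$. Let $\cT_j\subset\cV$ be the open set of fields for which $\sigma_j$ belongs to an attracting sectional-hyperbolic set. Let $\cT_j'$ be the interior of the set of fields in $\cT_j$ for which the chain recurrence class of $\sigma_j$, if Lyapunov stable, is a robust attractor. By Theorem \ref{generic} and Proposition \ref{robust}, $\cG\cap\cT_j\subset\cT_j'$. Therefore
$$
\bigcap_j\big(\cT_j'\cup(\cV\setminus\Cl(\cT_j))\big)
$$
is open and dense in $\cV$. Suppose that a field in this set has a sectional-hyperbolic, Lyapunov stable class containing $\sigma_j$. By Lemma \ref{quasi} the field is in $\cT_j$, and hence in $\cT'_j$.
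\qed

\section{Proof of Theorem \ref{B} and Corollary \ref{tame}}

For $J\subset\{1,\dots,m\}$ let $G_J$ be the interior of the closure in $\cB$ of $\bigcup_{i\in J}B_i$. This set is open and saturated, and $G_J\cap G_{J'}=\emptyset$ when $J\cap J'=\emptyset$. Also $G_J\cap H_l=\emptyset$ for $l\notin J$.

\begin{lemma}
\label{two}
If both sides of $\sigma$ lie in $G_J$, then $W^u(\sigma)\setminus\{\sigma\}\subset G_J$.
\end{lemma}

\begin{proof}
Let $W\subset U$ be a local center-unstable manifold of $\sigma$ \cite{HPS}. It is a $C^1$ locally invariant disc tangent to $E^c_\sigma$. It contains a local unstable manifold $W^u_0$ as a hypersurface, and it meets the local strong stable manifold only at $\sigma$. Take $x\in W^u_0\setminus\{\sigma\}$ close to $\sigma$. The backward orbit of $x'\in W\setminus W^u_0$ leaves a small fixed block about $\sigma$. As $x'\to x$, the point where it leaves approaches the compact set in which $W\cap W^s_{loc}(\sigma)$ meets the boundary of that block. This set lies in the sides. So $x'\in G_J$ for $x'$ near $x$, and a neighborhood of $x$ in $W$ lies in $\Cl(G_J)$. Since $W$ is transverse to the strong stable leaves, the saturated set $\Cl(G_J)\cap\cB$ contains a neighborhood of $x$ in $M$. Its interior is $G_J$.
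\end{proof}

\begin{prop}
\label{closed}
Assume (1)--(3) of Theorem \ref{B}, and let $J$ be a non-empty proper subset of $\{1,\dots,m\}$. Then some singularity has exactly one side in $G_J$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{two} and Proposition \ref{boundary}, all regular points of $H_i$, $i\in J$, lie in $G_J$. If $l\notin J$, a point of $H_i\cap H_l$ must therefore be a singularity $\sigma$. By Lemma \ref{sides}, both $H_i$ and $H_l$ meet sides of $\sigma$. The first fact puts one side in $G_J$, and hence both. The second then contradicts $G_J\cap H_l=\emptyset$. So the compact sets $\bigcup_{i\in J}H_i$ and $\bigcup_{l\notin J}H_l$ are disjoint. They cover $\Lambda$ by Theorem \ref{structure}(3), which is impossible since $\Lambda$ is connected.
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}: the bound.}
By Theorem \ref{structure} we have to prove $m\leq k+1$. Start with the partition of $\{1,\dots,m\}$ into singletons. Whenever a singularity has one side in $G_J$ and the other in $G_{J'}$, for distinct parts $J$ and $J'$, merge these parts and call the singularity {\em used}. From then on its two sides lie in the set of a single part, so it is used only once. When the process stops, with $b$ parts, $m-b$ singularities have been used.

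If $b=1$, then $m-1\leq k$. If $b\geq2$, Proposition \ref{closed} gives for each part $J$ a singularity with exactly one side in $G_J$. These singularities are unused. They are distinct, because no further merging is possible. Hence $k\geq(m-b)+b=m$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{B}: the examples.}
Divide a circle $\Gamma$ into consecutive arcs
$$
I_0,\ I_1,\dots,\ I_k,\ I'_{k-1},\dots,\ I_1',\qquad|I_j|=4,\quad|I'_j|=2.
$$
Subdivide the $I_j$, from left to right, into pieces:
$$
I_0=I_0^0I_0^+,\qquad I_j=I_j^-I_j^0I_j^+\quad(0<j<k),\qquad I_k=I_k^-I_k^0.
$$
The arcs $I'_j$ are also called pieces. Name the $2k$ subdivision points $p_j\in I_{j-1}$ and $q_j\in I_j$, $1\leq j\leq k$, so that for $0<j<k$ the piece $I^0_j$ runs from $p_{j+1}$ to $q_j$.

Cut $\Gamma$ at these points. For each $j$, join the end of $I^0_{j-1}$ at $p_j$ to the end of $I_j^0$ at $q_j$, and join the other two ends at $p_j$ and $q_j$ to each other. We obtain two circles. The first, $\Gamma_1$, is made of
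$$
I_0^0,\ I_1^0,\dots,\ I_k^0,\ I'_{k-1},\dots,\ I_1'.
$$
Map it homeomorphically onto $\Gamma$, sending these pieces to $I_0,I_1',\dots,I'_{k-1},I_k,I_{k-1},\dots,I_1$. The second, $\Gamma_2$, goes from $I_0^+$ to $I_k^-$ through $I_1^-,I_2^+,I_3^-,\dots$ (one piece for each $0<j<k$), and returns through the remaining pieces in decreasing order of $j$. Map it homeomorphically onto $\Gamma$, sending its successive pieces to $I_0,I_1,\dots,I_k,I'_{k-1},\dots,I_1'$. We place the subdivision points so that each piece is half as long as its image. This is consistent, since $4=2+2$ for $j=0,k$ and $4=2+1+1$ otherwise.

Attaching $k$ bands to $\Gamma\times[0,1]$, twisted where necessary, realizes this surgery by a connected surface $\mathcal S$ with boundary $\Gamma\sqcup\Gamma_1\sqcup\Gamma_2$. It carries a gradient-like field $Z$, entering through $\Gamma$ and leaving through $\Gamma_1\sqcup\Gamma_2$. The zeros of $Z$ are $k$ linear saddles $\sigma_j$, with eigenvalues $2$ and $-1$, whose stable separatrices start at $p_j$ and $q_j$. The holonomy $h$ from $\Gamma$ to $\Gamma_1\sqcup\Gamma_2$ behaves like a square root at these points, so $|h'|\to\infty$ there.

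We can choose diffeomorphisms $g_i:\Gamma_i\to\Gamma$, mapping the pieces as prescribed, such that the return map $f=g_i\circ h$ satisfies $|f'|\geq3/2$. To do so, fix first the germs of $g_i$ at the endpoints of the pieces, with $|f'|=2$ at the endpoints other than $p_j,q_j$. Then interpolate, using that each piece has to be stretched by the factor $2$.

On $\mathcal S\times[-1,1]$ take the field $Z-\mu w\,\partial_w$, and glue along the flow by
$$
\Gamma_i\times[-1,1]\ni(y,w)\longmapsto\big(g_i(y),\,(-1)^i/2+w/4\big)\in\Gamma\times[-1,1].
$$
We get a compact connected three-manifold with corners which the flow maps into its interior. Its maximal invariant set $\Lambda$ is connected and attracting, and has $k$ singularities. Doubling a trapping region and extending the field places $\Lambda$ in a closed manifold.

The direction $E^s=\R\partial_w$ is invariant and contracted. For large $\mu$ it is dominated by the quotient bundle $TM/E^s$, so it has a dominating invariant complement $E^c$ over $\Lambda$. On the quotient, area is multiplied by $|f'|\geq3/2$ at each return, and it grows like $e^t$ near the saddles. Hence $\Lambda$ is sectional-hyperbolic.

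Put $K_j=I_j\cup I_j'$, with $K_0=I_0$ and $K_k=I_k$. Where it is defined, $f$ maps $\Int K_j$ into itself. It is expanding and Markov, so every interval in $K_j$ has an iterate containing the interior of a piece. The further iterates then cover $\Int K_j$. It follows that the saturations of the sets $\Int K_j\times(-1,1)$ are disjoint, minimal open saturated sets, with dense union. They are thus the sets $B_0,\dots,B_k$ of Theorem \ref{structure}.

The manifold $W^u(O_j)$ meets every vertical fiber over $\Int K_j$. So $\bigcup H_j$ meets every fiber over $\Gamma$. As the fibers are contracted, $\bigcup H_j$ contains each point of $\Lambda$ whose backward orbit crosses $\Gamma\times[-1,1]$ infinitely often. The other points of $\Lambda$ lie in some $W^u(\sigma_j)$, which is contained in $H_j$ by Lemma \ref{sides}. Hence $\Lambda=H_0\cup\dots\cup H_k$, and the periodic orbits are dense.

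Finally, in a finite cover of $\Lambda$ by transitive subsets, one member contains a dense orbit of $H_j$, and so contains $H_j$. It meets $B_j$, so it equals $H_j$ by Theorem \ref{structure}(2). At least $k+1$ members are therefore needed.
\qed

\medskip
Corollary \ref{tame} follows at once from Theorem \ref{structure} and the first item below. The second item shows that for $d=2$ Proposition \ref{robust} applies to every Kupka--Smale flow.

\begin{prop}
\label{dtwo}
Suppose that $d=2$.
\begin{enumerate}
\item Only finitely many periodic orbits of $H_i$ lie outside $B_i$.
\item If no regular orbit in the unstable manifold of a singularity of $\Lambda$ converges to a closed orbit, then every regular point of $H_i$ is in $B_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Discs are now arcs, divided into two halves by their centers. Lemma \ref{step}(2) holds for half-discs, with the same proof. Say that a point of $\Lambda$ in a core is {\em half-good} if a half-disc of radius $\rho$ centered at it is contained in $B_i$.

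For small $\rho$, successors of half-good points are half-good. Otherwise, as in Proposition \ref{boundary}, there are counterexamples $z_n$, with radii $\rho_n\to0$, converging to a point of a side contained in $B_i$. For large $n$ the whole horizontal disc of radius $\rho_n$ at $z_n$ is then in $B_i$. It has at most one cut point, which is not $z_n$. So one of its halves has none, and $z_n^+$ is half-good, a contradiction.

Consequently, for a small fixed $\rho$, (\ref{last}) holds on $W^u(O_i)$ with half-good points. Let $E$ be the set of limits of half-good points which are not in $B_i$. Passing to the limit in (\ref{last}), every point of $H_i\setminus B_i$ outside the blocks has the form $X_t(z)$, with $z\in E$ and $0\leq t\leq T+2$.

We claim that $E$ lies on finitely many plaques. If not, three points of $E$ in one chart lie on distinct plaques and are within $\rho/10$ of each other. These plaques are disjoint graphs over the $w$-coordinate, and $u$ is one-dimensional, so one of them is between the other two. Take a half-good point close to the point of $E$ on the middle plaque. By the estimate in Lemma \ref{cross}, its half-disc crosses one of the outer plaques. That plaque is then in $B_i$, which is false.

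Every periodic orbit has a point outside the blocks, and distinct periodic orbits have disjoint stable manifolds. So the claim gives (1).

For (2), by Proposition \ref{boundary} it suffices to consider a regular point $x\in W^u(\sigma)$, where $\sigma$ has a side in $B_i$. Then $x\in H_i$ by Lemma \ref{sides}. Suppose that $x\notin B_i$. Its orbit does not converge to a singularity, so it is outside the blocks at arbitrarily large times. By the claim it meets one plaque at two times which are far apart. As in Proposition \ref{dense}, it then converges to a periodic orbit, contrary to the hypothesis.
\end{proof}

\end{document}
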